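# A leave-one-out representation of approximate message passing over polynomially many iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Han and Xu showed that each coordinate of an approximate message passing (AMP) iterate is close to a linear form in the corresponding row of the matrix, with coefficients given by a leave-one-out iterate. Their theorem covers Gaussian matrices with a variance profile. Its error after $t$ iterations is $(\log n)^{ct^3}n^{-1/2}$.

This paper proves the representation, for AMP with the usual data-driven Onsager term, with an error that is polynomial in $t$ and in a deterministic stability constant of the state evolution. When the state evolution is stable, even marginally, the representation and the entrywise Gaussian approximation therefore hold for $n^c$ iterations. With no stability assumption they hold for $c\log n$ iterations. The entries need not be Gaussian, and the matrix may be sparse. In the exact setting of Bao, Han and Xu, we replace $(\log n)^{ct^3}$ by $C^t(\log n)^c$. As an application, we treat the TAP iteration up to and including the de Almeida–Thouless line.

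The main step is an operator norm bound for the linearized AMP dynamics that uses no rotational invariance.

## 1. Introduction

### 1.1. Overview

AMP goes back to the TAP equations for spin glasses [TAP77, Bol14] and to compressed sensing [DMM09]. Let $A\in\mathbb R^{n\times n}$ be symmetric, with independent centered entries and variance profile $S_{ij}=\mathbb EA_{ij}^2$. Given a deterministic $z^0\in\mathbb R^n$ and separable maps $F_t(z)=(F_{t,\ell}(z_\ell))_{\ell\in[n]}$, with $F_{-1}=0$, the algorithm computes
$$z^{t+1}=AF_t(z^t)-b_t\,F_{t-1}(z^{t-1}),\qquad b_t=SF_t'(z^t). \tag{1.1}$$
Products of vectors are taken coordinatewise. For fixed $t$ and $n\to\infty$, the iterates are described by a Gaussian recursion called state evolution [BM11]. This is known for many non-Gaussian and sparse ensembles [BLM15, CL21, Hac24, DK26].

Bao, Han and Xu [BHX25, Theorem 2.1] found a non-asymptotic, entrywise explanation of this Gaussianity. Let $A_k$ be the $k$-th row of $A$, and let $z^t_{[-k]}$ be the iterate computed without the $k$-th row and column. For Gaussian $A$ with variances of order at most $1/n$, and with $b_t$ replaced by its mean, they proved that with high probability
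$$\big|z_k^{t+1}-\langle A_k,F_t(z^t_{[-k]})\rangle\big|\le(\log n)^{ct^3}n^{-1/2}. \tag{1.2}$$
This is informative for $t\ll(\log n/\log\log n)^{1/3}$. Their joint Gaussian approximation of $(z_k^1,\dots,z_k^t)$ has rate $n^{-1/c^t}$, and their rate for the data-driven iteration (1.1) is $n^{-1/4+o(1)}$. In [BHX25, Remark 3] they ask whether the theory survives for $t\gg\log n$ under a general variance profile, and which conditions ensure this.

The results we know for growing $t$ fall into three groups.

- For dense sub-Gaussian matrices with a variance profile, Han [Han25] proved entrywise universality with the error in (1.2), and state evolution at rate $n^{-1/c^t}$.
- For GOE or i.i.d. Gaussian matrices, general results reach $t=o(\log n/\log\log n)$ [RV18] and $t=o(\log n)$ [Ree25]. Polynomial horizons are obtained in [LW22, LFW23, CSX26], under conditions verified in specific models. These works use rotational invariance.
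- Beyond Gaussian entries, Jones and Pesenti [JP24] reach $n^{\Omega(1)}$ steps for the debiased power iteration, which is linear.

The purpose of this paper is to answer the question of [BHX25]. We show that stability of the state evolution itself is a sufficient condition.

### 1.2. The representation over long horizons

Let $Z^t_k$ be the Gaussian variable that state evolution assigns to $z^t_k$, and put
$$d_{t,k}=\mathbb E\big[F_{t,k}'(Z^t_k)^2\big],\qquad \chi_{t,k}=\mathbb E\big[(F_{t,k}F_{t,k}')'(Z_k^t)\big]. \tag{1.3}$$
The first quantity is the one in the de Almeida–Thouless condition [AT78, Bol14]. The second is the derivative of the variance recursion. Let $\Gamma_t$ bound the variances and the products of $S$ with these vectors (Definition 2.1). Theorem 2.2 gives, with high probability,
$$\big|z_k^{t+1}-\langle A_k,F_t(z^t_{[-k]})\rangle\big|\le\frac{\big((t+1)\,\Gamma_{t+1}\log n\big)^{c}}{q}, \tag{1.4}$$
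whenever the right side is at most one. Here $1/q$ is the size of the entries of $A$, so $q=\sqrt n$ for dense matrices. The joint law of $(z_k^1,\dots,z_k^{t+1})$ is Gaussian to the same accuracy, with no lower bound required on its covariance.

The constant $\Gamma_t$ never grows faster than $C^t$. When it grows polynomially, (1.4) is effective for polynomially many iterations.

### 1.3. Proof techniques

We regard the whole trajectory as the solution of one equation $\Phi(z)=0$, and let $J$ be the Jacobian of $\Phi$ at $z$. The proof is an induction on the horizon, with two halves.

In the first half, a bound on $\|J^{-1}\|$ yields the representation and state evolution. The linearization around the leave-one-out iterate comes from [BHX25]; see also the cavity argument in [CT21]. In place of the trace recursion of [BHX25], we use a self-consistent equation for the diagonal blocks of $J^{-1}$, as in proofs of local laws [BK16].

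In the second half, state evolution yields a bound on $\|J^{-1}\|$ one step later. This is the main difficulty, because $J$ depends on $A$ through the iterates and even one small singular value must be excluded.

We show that, on random vectors with small Efron–Stein energy, $A$ acts as $\mathcal C+\mathcal C^*$ for an explicit operator $\mathcal C$. This operator is modeled on the creation operator of free probability [VDN92] and on the Skorokhod integral [Nua06]. The Onsager term then makes $J$ factor into two first-order recursions, both controlled by $\Gamma_t$. One of them involves an expression similar to the contraction factor in [LW22]. Finally, the columns of $\exp(-\kappa J^\top J)$ have small energy, so the estimate reaches the least singular value. For GOE matrices, Celentano [Cel24] controls related spectral edges by Gaussian comparison.

### 1.4. An application to the TAP iteration

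For the TAP iteration of the Sherrington–Kirkpatrick model, the de Almeida–Thouless condition alone makes $\Gamma_t$ bounded. The cavity equations then hold in every coordinate for $q^c$ iterations, including for non-Gaussian, banded and diluted couplings.

### 1.5. Organization

Section 2 states the results and Section 3 gives the application. Section 4 reduces the main theorem to three propositions, which are proved in Section 5. The remaining proofs are in Section 6 and the Appendix.

### 1.6. Notation

We assume $n\ge3$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_F$ the Frobenius norm. Functions, products and inequalities of vectors are coordinatewise, and $\mathfrak D(x)=\operatorname{diag}(x)$. The matrix $M_{[-k]}$ is $M$ with its $k$-th row and column set to zero. We write $\mathbb E_k$ for integration over $(A_{kj})_{j\in[n]}$. The letter $C$ denotes universal constants that may change from line to line.

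## 2. Main results

### 2.1. AMP with data-driven Onsager vectors

Let $z^t$ solve (1.1). Let $z^t_{[-k]}$ solve (1.1) with $(A,S)$ replaced by $(A_{[-k]},S_{[-k]})$ and with the same $z^0$; it is independent of $A_k$. We assume the following for some $K,\Lambda\ge2$ and $1\le q\le\sqrt n$.

**(A1)** $A$ is symmetric, the entries $(A_{ij})_{i\le j}$ are independent and centered, $\max_i\sum_jS_{ij}\le K$, and $\mathbb P(|A_{ij}|>Kx/q)\le2e^{-x}$ for all $x>0$.

**(A2)** For all $s,\ell$, we have $F_{s,\ell}\in C^3(\mathbb R)$ and $|F_{s,\ell}(0)|+\max_{j=1,2,3}\|F_{s,\ell}^{(j)}\|_\infty\le\Lambda$.

One may take $q=\sqrt n$ for dense matrices with sub-exponential entries, and $q=\sqrt W$ for band matrices of width $W$. For the centered and normalized adjacency matrix of a random graph, $q^2$ is the mean degree.

**Definition 2.1** (State evolution and its stability constant). As in [BHX25], put $Z^0=z^0$, and let $Z_k=(Z_k^1,Z_k^2,\dots)$ be centered Gaussian with covariance
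$$\Sigma_k^{r+1,s+1}=\sum_\ell S_{k\ell}\,\mathbb E\big[F_{r,\ell}(Z^r_\ell)F_{s,\ell}(Z^s_\ell)\big],\qquad r,s\ge0. \tag{2.1}$$
Define $d_s,\chi_s\in\mathbb R^n$ by (1.3). Let $\Gamma_T$ be the smallest number $\ge1$ that bounds all variances $\Sigma_k^{s,s}$ with $s\le T$, and all absolute row and column sums of the matrices
$$\mathfrak D(g_s)\,S\,\mathfrak D(g_{s-1})\cdots S\,\mathfrak D(g_r),\qquad g\in\{d,\chi\},\quad1\le r\le s<T.$$

We call $\psi\in C^3$ a *test function* if its partial derivatives of orders $0$ to $3$ are bounded by $1$.

**Theorem 2.2.** There is a universal constant $c_0$ such that the following holds. Assume (A1) and (A2), let $T\in\mathbb N$ and $\nu\ge1$, and suppose that
$$\varepsilon\equiv\frac{\mathfrak L^{c_0}}{q}\le1,\qquad\text{where }\ \mathfrak L\equiv\nu K\Lambda\,T\,\Gamma_T\,(1+\|z^0\|_\infty)\log n.$$

1. With probability at least $1-n^{-\nu}$,
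$$\max_{k\in[n]}\ \max_{0\le t<T}\ \big|z_k^{t+1}-\langle A_k,F_t(z^t_{[-k]})\rangle\big|\le\varepsilon.$$
2. For every test function $\psi$ on $\mathbb R^T$,
$$\max_{k\in[n]}\big|\mathbb E\psi(z_k^1,\dots,z_k^T)-\mathbb E\psi(Z_k^1,\dots,Z_k^T)\big|\le\varepsilon.$$
3. For any test functions $\psi_1,\dots,\psi_n$, with probability at least $1-n^{-\nu}$,
$$\Big|\frac1n\sum_k\big(\psi_k(z_k^1,\dots,z_k^T)-\mathbb E\psi_k(Z_k^1,\dots,Z_k^T)\big)\Big|\le\varepsilon.$$

The next proposition gives two bounds on $\Gamma_T$.

**Proposition 2.3.** Assume (A1) and (A2).

1. One always has $\Gamma_T\le(4K\Lambda^2)^T(1+\|z^0\|_\infty)^2$.
2. If $Sd_s\le1$ and $S|\chi_s|\le1$ for $1\le s<T$, then $\Gamma_T\le3\Lambda^2\vee\max_{k,\,s\le T}\Sigma_k^{s,s}$.

Suppose that $K,\Lambda,\nu,\|z^0\|_\infty$ are bounded and $q\ge(\log n)^C$. By (1), we have $\varepsilon\to0$ for $T\le c\log q$, with no further assumption. If $\Gamma_T$ grows polynomially, for instance under (2) with bounded variances, then $\varepsilon\to0$ for $T\le q^c$.

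**Remark 1.** We have not optimized $c_0$. For the Gaussian models in [LW22, LFW23, CSX26], those papers reach larger powers of $n$. They also include a planted signal, which we do not consider.

### 2.2. AMP with deterministic Onsager vectors

Theorem 2.2 asks for one more derivative than [BHX25] and uses the data-driven $b_t$. The next theorem has exactly the hypotheses of [BHX25, Theorem 2.1].

**Theorem 2.4.** Let $A$ be symmetric with independent entries $A_{ij}\sim\mathcal N(0,V_{ij}^2/n)$ for $i\le j$, where $|V_{ij}|\le K$. Let $F_{s,\ell}\in C^2(\mathbb R)$ satisfy $|F_{s,\ell}(0)|+\max_{j=1,2}\|F^{(j)}_{s,\ell}\|_\infty\le\Lambda$, where $K,\Lambda\ge2$. Use $b_s=S\,\mathbb EF_s'(z^s)$ in both $z$ and $z_{[-k]}$. Then for all $t\ge0$ and $\nu\ge1$, with probability at least $1-c_1(\nu)n^{-\nu}$,
$$\max_k\big|z_k^{t+1}-\langle A_k,F_t(z^t_{[-k]})\rangle\big|\le(K\Lambda)^{c_0(t+1)}\big(\nu(1+\|z^0\|_\infty)\log n\big)^{c_0}n^{-1/2}.$$

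**Remark 2.** Without stability, the error can really be of size $C^tn^{-1/2}$. Take $V_{ij}=1$, $F_s(x)=\Lambda x$, $z^0=\mathbf 1$ and $2\le t\le\sqrt n$. The error at $k$ is a polynomial of degree $t+1$ in $A$. Each of the $(n-1)\cdots(n-t)/2$ cycles of length $t+1$ through $k$ gives a monomial with coefficient $2\Lambda^{t+1}$. Such a monomial is orthogonal to every other monomial of degree at most $t+1$. Hence the mean square error is at least $c\Lambda^{2t+2}/n$.

## 3. Application to the TAP iteration

Let $\beta>0$, $h\ne0$ and $G\sim\mathcal N(0,1)$. Let $\mathfrak q\in(0,1)$ solve $\mathfrak q=\mathbb E\tanh^2(h+\beta\sqrt{\mathfrak q}\,G)$. Bolthausen's iteration [Bol14], with the data-driven Onsager term, starts from $\mathsf m^{-1}=0$ and $\mathsf m^0=\sqrt{\mathfrak q}\,\mathbf 1$ and reads
$$\mathsf m^{t+1}=\tanh\Big(h+\beta A\mathsf m^t-\beta^2\big[S\big(1-(\mathsf m^t)^2\big)\big]\mathsf m^{t-1}\Big).$$
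This is (1.1) with $z^0=0$, $F_0\equiv\beta\sqrt{\mathfrak q}$, and $F_t(x)=\beta\tanh(h+x)$ for $t\ge1$.

**Corollary 3.1.** Assume (A1), that the rows of $S$ sum to one, and that
$$\beta^2\,\mathbb E\operatorname{sech}^4(h+\beta\sqrt{\mathfrak q}\,G)\le1.$$
Then the conclusions of Theorem 2.2 hold with $\varepsilon=C_{\beta,K,\nu}(T\log n)^{c_0}/q$, whenever this is at most one. In particular, with probability at least $1-n^{-\nu}$,
$$\max_k\ \max_{t<T}\ \big|\mathsf m_k^{t+1}-\tanh\big(h+\beta\langle A_k,\mathsf m^t_{[-k]}\rangle\big)\big|\le\varepsilon.$$

*Proof.* Put $\Psi(v)=\beta^2\mathbb E\tanh^2(h+\sqrt v\,G)$. All variances equal the fixed point $v_*=\beta^2\mathfrak q$ of $\Psi$. Thus $d_{s,k}=d\le1$ and $\chi_{s,k}=\chi=\Psi'(v_*)$. Since $FF''\le0$, we have $\chi\le d$. The function
$$\sqrt v\,\Psi(v)=\frac{\beta^2}{\sqrt{2\pi}}\int\tanh^2(h+x)\,e^{-x^2/(2v)}\,dx$$
is increasing, so $\chi\ge-\Psi(v_*)/(2v_*)=-1/2$. Hence $\Gamma_T\le1\vee\beta^2$. ∎

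## 4. Proof of Theorem 2.2: main steps

### 4.1. Reduction to bounded entries and nonlinearities

Put $x=(\nu+5)\log n$. Using independent auxiliary randomness for each entry, choose an event $E_{ij}\supset\{|A_{ij}|>Kx/q\}$ of probability $2e^{-x}$. By (A1), $\mathbb E[A_{ij}^2\mid E_{ij}]\le(K(x+2)/q)^2$.

On $E_{ij}$, replace $A_{ij}$ by $\pm\mathbb E[A_{ij}^2\mid E_{ij}]^{1/2}$, with a random sign biased so as to preserve the conditional mean. The new matrix has independent, centered, bounded entries and the same $S$. It equals $A$ with probability at least $1-2n^{-\nu-3}$.

Next let $M=\mathfrak L^{10}$, and replace $F_{s,\ell}$ by $F_{s,\ell}\circ\iota$. Here $\iota$ is smooth, equals the identity on $[-M,M]$, satisfies $|\iota|\le2M$, and has its first three derivatives bounded by $C$. We keep the original $\Sigma,d,\chi$. By Gaussian tail bounds, they satisfy (1.3) and (2.1) for the new nonlinearities up to errors $1/n$. We check in Section 4.4 that, with high probability, the iterates are unchanged.

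With $L=\mathfrak L^{C_1}$ for a large universal $C_1$, we may thus assume
$$|A_{ij}|\le\frac Lq,\qquad\sum_jS_{ij}\le L,\qquad T\vee\Gamma_T\le L,\qquad\max_{0\le j\le3}\|F^{(j)}_{s,\ell}\|_\infty\le L. \tag{4.1}$$

**Convention.** Let $N\ge L$ be a further parameter, and assume $q\ge N^{C_*}$ for a sufficiently large universal $C_*$. From now on, $X\lesssim Y$ and $X=O(Y)$ mean $\|X\|\le N^CY$. For example, $S_{ij}\lesssim q^{-2}$, and the rows of $S$ satisfy $\|S_k\|\lesssim1/q$.

We use the deterministic weights
$$p_1=\bar p_{T-1}=2\cdot\mathbf 1,\qquad p_{s+1}=2+S(d_sp_s),\qquad\bar p_{s-1}=2+S(d_s\bar p_s)\qquad(1\le s<T). \tag{4.2}$$
By the definition of $\Gamma_T$, their entries lie in $[2,2L^3]$.

### 4.2. The trajectory equation

Fix a horizon $t\le T$. A trajectory is an element $w=(w_k)_{k\in[n]}$ of $(\mathbb R^t)^n$. Write $|\cdot|$ for the Euclidean norm on $\mathbb R^t$, and $\|w\|_\infty=\max_k|w_k|$. Put
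$$f_k(x)=\big(F_{0,k}(z_k^0),F_{1,k}(x^1),\dots,F_{t-1,k}(x^{t-1})\big),\qquad D_k(x)=\nabla f_k(x),\qquad B_k(w)=\sum_\ell S_{k\ell}D_\ell(w_\ell).$$
The only nonzero entries of $D_k(x)$ are $F'_{s,k}(x^s)$, in position $(s+1,s)$. The AMP trajectory $z_k=(z_k^1,\dots,z_k^t)$ is the unique zero of
$$\Phi(w)_k=w_k-\sum_\ell A_{k\ell}f_\ell(w_\ell)+B_k(w)f_k(w_k).$$
Let $J=\nabla\Phi(z)$ and $R=J^{-1}$. With all coefficients evaluated at $z$,
$$(Jy)_k=y_k-\sum_\ell A_{k\ell}D_\ell y_\ell+B_kD_ky_k+\sum_\ell S_{k\ell}D'_\ell[y_\ell]f_k, \tag{4.3}$$
where $D'_\ell[y_\ell]$ is a directional derivative of $D_\ell$.

In the time index, $J$ is block lower triangular with identity diagonal blocks, and it involves only $z^1,\dots,z^{t-1}$. The matrices $J,R$ at a smaller horizon are leading blocks of those at horizon $t$.

Once $k$ is fixed, a circle marks the objects of the $k$-th leave-one-out system: $z^\circ,\Phi^\circ,J^\circ,R^\circ$, and so on. Thus $z^\circ_k=0$, and $J^\circ$ is the direct sum of the identity at site $k$ and a matrix on the other sites. Let $a=A_k-A_{kk}e_k$, and define
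$$\zeta_k=\sum_\ell A_{k\ell}f_\ell(z^\circ_\ell),\qquad Xh=R^\circ(a\otimes h)\quad(h\in\mathbb R^t),\qquad\tilde z=z^\circ+e_k\otimes\zeta_k+Xf_k(\zeta_k).$$
Note that $\zeta_k^{s+1}=\langle A_k,F_s(z^s_{[-k]})\rangle$ and $\tilde z_k=\zeta_k$. Let $\hat\Sigma_k=\mathbb E_k\zeta_k\zeta_k^\top$ and $\hat d_s=F_s'(z^s)^2$.

### 4.3. Three propositions

Let $\mathcal A_t$ be the event that $\|A\|\le N$, that $\|R\|\le N$ at horizon $t$, and that for $1\le r\le s<t$ the matrices
$$S\mathfrak D(\hat d_s)\cdots S\mathfrak D(\hat d_r)\qquad\text{and}\qquad S\mathfrak D(\hat d_r)\cdots S\mathfrak D(\hat d_s) \tag{4.4}$$
have row sums at most $N$. On this event the representation holds.

**Proposition 4.1.** On $\mathcal A_t$, outside an event of probability $n^Ce^{-L}$, we have for all $k$
$$\|R^\circ\|\le6N^2,\qquad\|z-\tilde z\|+|z_k-\zeta_k|+\max_{\ell\ne k}|z_\ell-z^\circ_\ell|\lesssim1/q.$$

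The representation in turn gives state evolution.

**Proposition 4.2.** Suppose $\mathbb P(\mathcal A_t^c)\le\pi$. Fix test functions $\phi_k$ on $\mathbb R^t$, and $\gamma\in\mathbb R^n$ with $\|\gamma\|_1\le1$ and $\|\gamma\|_\infty\le q^{-2}$. With probability at least $1-n^C(\pi+e^{-L})$,
$$\max_k\|\hat\Sigma_k-\Sigma_k\|+\Big|\sum_k\gamma_k\big(\phi_k(z_k)-\mathbb E\phi_k(Z_k)\big)\Big|\lesssim1/q.$$

Let $\Omega_0=\{\|A\|\le N\}$. For $t\ge1$, let $\Omega_t$ be the event that, at horizon $t$:

- **(G1)** $\|A\|\le N$ and $\|R\|\le N$;
- **(G2)** $|z_k-\zeta_k|+\max_{\ell\ne k}|z_\ell-z_\ell^\circ|+\|\hat\Sigma_k-\Sigma_k\|\le q^{-1/2}$ for all $k$;
- **(G3)** $S(\hat d_sp_s)\le p_{s+1}-1$ and $S(\hat d_s\bar p_s)\le\bar p_{s-1}-1$ for $1\le s\le t\wedge(T-1)$.

The last proposition closes the induction, because its bound on $\|R\|$ does not involve $N$.

**Proposition 4.3.** There is a universal $C_0$ with the following property. If $\mathbb P(\Omega_{t-1}^c)\le\pi$, then at horizon $t$,
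$$\mathbb P(\|R\|>L^{C_0})\le n^C(\pi+e^{-L}).$$

### 4.4. Proof of Theorem 2.2

Take $N=L^{C_0}$, where we may assume $C_0\ge4$, and put $\pi_t=\mathbb P(\Omega_t^c)$. Lemma A.1 gives $\pi_0\le2ne^{-L}$.

On $\Omega_{t-1}$, iterating (G3) bounds the row sums in (4.4) by $p_{s+1}$ and $\bar p_{r-1}$, and hence by $N$. So Proposition 4.3 gives $\mathbb P(\mathcal A_t^c)\le n^C(\pi_{t-1}+e^{-L})$. Propositions 4.1 and 4.2 then give (G2) at horizon $t$.

For (G3) with $s=t<T$, smooth the Lipschitz functions $(F'_{t,\ell})^2$ as in Lemma A.2. After rescaling, apply Proposition 4.2 with the weights $(S_{k\ell}p_{t,\ell})_\ell$, for each $k$. This gives $S(\hat d_tp_t)=S(d_tp_t)+O(q^{-1/4})$ in every coordinate. The same holds for $\bar p_t$, so (4.2) implies (G3).

Therefore $\pi_t\le n^C(\pi_{t-1}+e^{-L})$. It follows that at horizon $T$ the conclusions of Propositions 4.1 and 4.2 fail with probability at most $n^{CT}e^{-L}\le n^{-\nu-3}$, provided $C_1$ is large.

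In the reduced model, claim (1) is now Proposition 4.1, and claim (3) is Proposition 4.2 with $\gamma_k=1/n$. For (2), replace $z_k$ by $\zeta_k$, and use Lemma A.2 together with $\hat\Sigma_k=\Sigma_k+O(1/q)$. The exceptional event contributes at most $Cn^{-\nu-3}$, since $\psi$ is bounded.

It remains to remove $\iota$. Given $A_{[-k]}$, the variable $\zeta_k^s$ is a sum of independent centered terms bounded by $L^2/q\le1$. On $\Omega_T$ its conditional variance is at most $\Gamma_T+1$. By Bernstein's inequality, all $|\zeta_k^s|\le\mathfrak L^5$ outside a further event of probability $n^{-\nu-3}$. By (G2), all coordinates of $z$ and of the $z_{[-k]}$ then lie in $[-M,M]$, so they agree with the original iterates. Choosing $c_0$ large completes the proof. ∎

## 5. Proofs of technical results in Section 4

### 5.1. Proof of Proposition 4.1

**Lemma 5.1.** Suppose $\|A\|\le N$.

1. For all $w,\delta$, we have $\Phi(w+\delta)-\Phi(w)-\nabla\Phi(w)\delta=A\rho+\rho'$, where
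$$|\rho_k|+|\rho_k'|\lesssim|\delta_k|^2+\sum_\ell S_{k\ell}|\delta_\ell|^2.$$
The last time coordinate of $\delta$ may be omitted on the right. In particular, the remainder is $O(\|\delta\|_\infty\|\delta\|)$. The same holds for $\Phi^\circ$.
2. If $\|R\|\le N$ and $\|\Phi(w)\|\le q^{-1/2}$, then $\|w-z\|\le2N\|\Phi(w)\|$.

*Proof.* Part (1) is Taylor's formula together with (4.1). For (2), let $x_\tau$ be the norm of $w-z$ at horizon $\tau$. Then $x_0=0$, and (1) gives $x_\tau\le N\|\Phi(w)\|+N^Cx_{\tau-1}^2$. The claim follows by induction. ∎

Apply Lemma A.1 conditionally on $A_{[-k]}$. Outside an event of probability $n^Ce^{-L}$, for all $k$, all horizons $\tau\le t$ and all $h\in\mathbb R^\tau$,
$$\|Xh\|_\infty+\Big|\sum_\ell a_\ell D_\ell^\circ(Xh)_\ell-\sum_{\ell\ne k}S_{k\ell}D^\circ_\ell R^\circ_{\ell\ell}h\Big|\lesssim\|R^\circ\|\,\frac{|h|}q. \tag{5.1}$$
The rest of the argument is deterministic. We prove by induction on the horizon $\tau$ that
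$$\|R^\circ\|\le6N^2\qquad\text{and}\qquad\|z-\tilde z\|\le q^{-1/2}\qquad\text{for all }k. \tag{5.2}$$
There are no implicit constants in (5.2), so none accumulate. It is vacuous for $\tau=0$. Assume it at horizon $\tau-1$, and work at horizon $\tau$.

**(Step 1).** We compare $J$ with $J^\circ$. Both have norm $O(1)$. The triangular structure and (5.2) give $\|R^\circ\|\lesssim1$. Let $\Delta_\ell$ consist of the first $\tau-1$ coordinates of $z_\ell-z^\circ_\ell$, and put
$$\omega_\ell=|\Delta_\ell|+\sum_{j\ne k}S_{\ell j}|\Delta_j|+S_{\ell k}\qquad(\ell\ne k).$$
By (5.1) and (5.2), $\|\omega\|\lesssim1$ and $\|\omega\|_\infty\lesssim q^{-1/2}$. The coefficients $f_\ell,D_\ell,D_\ell',B_\ell$ of the two systems differ by $O(\omega_\ell)$.

Let $G$ be $J-J^\circ$ with the $k$-th block row and column deleted. From (4.3),
$$\|G\|_F\lesssim1,\qquad\|G\|\lesssim q^{-1/2},\qquad\|Gy\|\lesssim\|y\|_\infty. \tag{5.3}$$
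The deleted part has rank at most $2\tau$ and norm $O(1)$. Thus $\|J-J^\circ\|_F\lesssim1$, and hence $\|R-R^\circ\|_F\lesssim1$.

Define
$$U_k=\sum_\ell S_{k\ell}D_\ell(R_{\ell\ell}-I).$$
Since $\|S_k\|\lesssim1/q$, the Cauchy–Schwarz inequality and (5.1) give
$$\sum_\ell a_\ell D_\ell^\circ(Xh)_\ell=(B_k+U_k)h+O(|h|/q). \tag{5.4}$$
The same holds with $D_\ell$ in place of $D^\circ_\ell$, because the difference is $O(\|a\|\|\omega\|\|Xh\|_\infty)$.

**(Step 2).** We derive an equation for $U$. For $|h|=1$, let $y=e_k\otimes h+XD_kh$. Away from site $k$,
$$J(e_k\otimes h)=-a\otimes D_kh+O(1/q),\qquad JXD_kh=a\otimes D_kh+O(1/q)$$
in Euclidean norm. The second estimate uses (5.1) and (5.3). At site $k$, (4.3), (5.1) and (5.4) give $(Jy)_k=h-U_kD_kh+O(1/q)$.

Apply $R$ and read off site $k$:
$$I=R_{kk}(I-U_kD_k)+O(1/q). \tag{5.5}$$
Using (5.5) twice gives $R_{kk}-I=U_kD_k+R_{kk}(U_kD_k)^2+O(1/q)$. Hence
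$$U_k=(\mathcal MU)_k+\sum_\ell S_{k\ell}D_\ell R_{\ell\ell}(U_\ell D_\ell)^2+O(1/q),\qquad(\mathcal MU)_k\equiv\sum_\ell S_{k\ell}D_\ell U_\ell D_\ell. \tag{5.6}$$

**(Step 3).** We solve (5.6). In time coordinates,
$$(\mathcal M^jU)_{k_0}^{r,s}=\sum_{k_1,\dots,k_j}\Big(\prod_{i=1}^jS_{k_{i-1}k_i}F'_{r-i,k_i}F'_{s+i-1,k_i}\Big)U_{k_j}^{r-j,s+j}.$$
Here the derivatives are evaluated at $z$, and terms with a time index out of range vanish.

By Cauchy–Schwarz, the sum of the absolute coefficients is at most the geometric mean of two row sums from (4.4), and so is at most $N$. Since $\mathcal M^\tau=0$, the inverse of $I-\mathcal M$ is $O(1)$ in the entrywise maximum norm.

Let $u_\sigma$ be the largest norm of the leading $\sigma\times\sigma$ block of any $U_k$. In the quadratic term of (5.6), all factors are lower triangular, and the left factor $D_\ell$ shifts time by one. Therefore $u_\sigma\lesssim1/q+u_{\sigma-1}^2$, with $u_0=0$. By induction and (5.5),
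$$U_k=O(1/q),\qquad R_{kk}=I+O(1/q). \tag{5.7}$$

**(Step 4).** We show that $\tilde z$ nearly solves $\Phi=0$. Put $\theta=f_k(\zeta_k)$ and $\delta=X\theta$, so that $\|\delta\|\lesssim1$ and $\|\delta\|_\infty\lesssim1/q$. For $\ell\ne k$,
$$\Phi(\tilde z)_\ell=\Phi^\circ(z^\circ+\delta)_\ell-a_\ell\theta+O(S_{\ell k}).$$
Since $J^\circ\delta=a\otimes\theta$, Lemma 5.1(1) shows that these coordinates have total norm $O(1/q)$.

At site $k$, the induction hypothesis gives $B_k(\tilde z)=B_k+O(1/q)$. By Taylor expansion, (5.4) and (5.7),
$$\Phi(\tilde z)_k=-\sum_\ell a_\ell D^\circ_\ell\delta_\ell+B_k\theta+O(1/q)=-U_k\theta+O(1/q)=O(1/q).$$
Lemma 5.1(2) now gives $\|z-\tilde z\|\lesssim1/q$.

**(Step 5).** Delete the $k$-th block row and column of $J$. The inverse of the resulting matrix is $R_{-k,-k}-R_{-k,k}R_{kk}^{-1}R_{k,-k}$, where $-k$ denotes the other sites. By (5.7), its norm is at most $3N^2$. Since $\|G\|\lesssim q^{-1/2}$, we get $\|R^\circ\|\le6N^2$.

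This proves (5.2) at horizon $\tau$. At $\tau=t$, Step 4 and (5.1) give the proposition. ∎

### 5.2. Proof of Proposition 4.2

Put $P_\phi(V)=\mathbb E\phi(\mathcal N(0,V))$ and $V_k(w)=\sum_\ell S_{k\ell}f_\ell(w_\ell)f_\ell(w_\ell)^\top$, so that $\hat\Sigma_k=V_k(z^\circ)$. Let
$$W(w)=\sum_\ell\gamma_\ell\big[\phi_\ell(w_\ell)-P_{\phi_\ell}(V_\ell(w))\big],\qquad W=W(z),\qquad W_k=W(z_{[-k]}).$$

**(Step 1).** We claim that, outside an event of probability $\pi'=\pi+n^Ce^{-L}$, for every $k$,
$$\sum_\ell\gamma_\ell\big(\phi_\ell(z_\ell)-\phi_\ell(z^\circ_\ell)\big)=O(q^{-2}). \tag{5.8}$$
The term $\ell=k$ is $O(q^{-2})$. Expand the other terms around $z^\circ$, and use Proposition 4.1. The quadratic remainder is $O(\|\gamma\|_\infty)$. In the linear term, replacing $z-z^\circ$ by $Xf_k(\zeta_k)$ costs $O(\|\gamma\|/q)$, and $\|\gamma\|\le1/q$.

What remains is a combination, with coefficients $O(1)$, of $t$ linear forms in $a$. Their coefficient vectors are independent of $a$ and have norm $O(\|R^\circ\|\|\gamma\|)$. Lemma A.1 now proves (5.8).

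Applying (5.8) also to the entries of each $V_\ell$ gives
$$V_\ell(z)-V_\ell(z_{[-k]})=O(q^{-2}),\qquad W-W_k=O(q^{-2}). \tag{5.9}$$

**(Step 2).** We use a variant of Chatterjee's concentration argument [Cha07]. Let $Y_k=\phi_k(\zeta_k)-P_{\phi_k}(\hat\Sigma_k)$, so that $|Y_k|\le2$ and $|W|\le2$. Take $\eta=N^C/q$ with $C$ large. Lemma A.2 gives $|\mathbb E_kY_k|\le\eta$ surely. Outside an event of probability $\pi'$,
$$\Big|W-\sum_k\gamma_kY_k\Big|\le\eta,\qquad\max_k|W-W_k|\le\eta^2.$$

Let $g(x)=1\wedge\exp(x/\eta-L-7)$. When these two bounds hold, $|g(W)-g(W_k)|\le2\eta g(W)$. Since $W_k$ is independent of $A_k$,
$$\mathbb E[Y_kg(W)]=\mathbb E\big[Y_k(g(W)-g(W_k))\big]+\mathbb E\big[(\mathbb E_kY_k)g(W_k)\big].$$
This is at most $6\eta\,\mathbb Eg(W)+C\pi'$ in absolute value. Summing against $\gamma$ gives $\mathbb E[(W-7\eta)g(W)]\le C\pi'$.

The region $\{W<7\eta\}$ contributes at least $-3e^{-L}$ to this expectation. Hence
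$$L\eta\,\mathbb P\big(W\ge(L+7)\eta\big)\le C\pi'+3e^{-L}.$$
The same argument applies to $-W$. So $W=O(1/q)$ with probability at least $1-n^C(\pi+e^{-L})$.

**(Step 3).** After rescaling, apply Step 2 with the rows of $S$ as weights and the entries of $f_\ell f_\ell^\top$ as test functions. Writing $V_k=V_k(z)$, we get
$$V_k=\sum_\ell S_{k\ell}P_{f_\ell f_\ell^\top}(V_\ell)+O(1/q).$$
The matrices $\Sigma_k$ satisfy the same relation. Put $\Xi=V-\Sigma$, and view each $\Xi^{r,s}$ as a vector in $\mathbb R^n$. The errors below are coordinatewise.

For $G\sim\mathcal N(0,1)$, the derivative of $v\mapsto\mathbb EF(\sqrt v\,G)^2$ is $\mathbb E(FF')'(\sqrt v\,G)$. It is $\frac12$-Hölder in $v$ with constant $O(1)$. Thus $\Xi^{1,1}=O(1/q)$ and
$$\Xi^{s+1,s+1}=S(\chi_s\Xi^{s,s})+O\big(1/q+\|\Xi^{s,s}\|_\infty^{3/2}\big).$$
Solving the linear part with $\Gamma_T\le L$ and inducting on $s$ gives $\Xi^{s,s}=O(1/q)$.

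For $r\ne s$, use the interpolation formula (A.1) between $\Sigma_\ell$ and $V_\ell$. The terms with $\Xi^{r,r}$ and $\Xi^{s,s}$ are $O(1/q)$. The coefficient of $\Xi^{r,s}$ is an expectation of $F_r'F_s'$. Along the interpolation, $\mathbb E(F_s')^2=d_s+O(1/q)$, again by (A.1). So, for some $\eta'\lesssim1/q$,
$$|\Xi^{1,s}|\le\eta',\qquad|\Xi^{r+1,s+1}|\le S\Big(\sqrt{(d_r+\eta')(d_s+\eta')}\,|\Xi^{r,s}|\Big)+\eta'.$$

By (4.2), $S((d_s+\eta')p_s)\le p_{s+1}-1$. Also, $\sqrt{(x-1)(y-1)}+1\le\sqrt{xy}$ for $x,y\ge1$. Cauchy–Schwarz and induction therefore give $|\Xi^{r,s}|\le\eta'\sqrt{p_rp_s}$.

Hence $V_k=\Sigma_k+O(1/q)$. Together with (5.9), Step 2 and Lemma A.2, this proves the proposition. ∎

### 5.3. Proof of Proposition 4.3

For $t=1$ we have $J=I$, so let $t\ge2$. In this subsection $J$ has horizon $t$. The objects $z,\Phi,R,\zeta_k$ have horizon $t-1$, and $\Omega=\Omega_{t-1}$. We abbreviate the vectors $F_s(z^s),F_s'(z^s),F''_s(z^s)$ to $F_s,F_s',F_s''$.

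#### 5.3.1. Dependence on a single entry

Let $e=\{i,j\}$, where $i=j$ is allowed. A superscript $e$ means that a function of $A$ is evaluated after setting $A_{ij}=A_{ji}=0$, with $S$ unchanged.

**Lemma 5.2.** On $\Omega$, we have $\max_e\|z^e-z\|\lesssim1/q$ and $\varrho\equiv\max_\ell\sum_e|z^e_\ell-z_\ell|^2\lesssim1$.

*Proof.* We have $\Phi(z^e)=-(A-A^e)f(z^e)=O(1/q)$, so the first claim follows from Lemma 5.1(2).

Put $\delta_e=z^e-z$. By Lemma 5.1(1), $\delta_e=R(\Phi(z^e)-A\rho_e-\rho'_e)$. Let $v$ be a row of $R$. Then
$$\sum_e\langle v,\Phi(z^e)\rangle^2\lesssim\sum_{i,j}A_{ij}^2|v_i|^2\lesssim1.$$
Moreover, $|\langle v,A\rho_e+\rho'_e\rangle|\lesssim\sum_j\omega_j|\delta_{e,j}|^2$, where $\omega_j=|(Av)_j|+|v_j|+\sum_iS_{ij}|v_i|$ satisfies $\|\omega\|\lesssim1$. By Cauchy–Schwarz,
$$\sum_e\Big(\sum_j\omega_j|\delta_{e,j}|^2\Big)^2\le\sum_e\|\delta_e\|^2\sum_j\omega_j^2|\delta_{e,j}|^2\lesssim q^{-2}\varrho.$$
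Hence $\varrho\lesssim1+q^{-2}\varrho$, which gives the second claim. ∎

Call a matrix-valued function $X$ of $A$ *regular* if $\|X\|\le n^C$ whenever $\max|A_{ij}|\le L/q$, and if on $\Omega$
$$\|X\|\lesssim1,\qquad\max_e\|X-X^e\|\lesssim1/q,\qquad\sum_e\|(X-X^e)w\|^2\lesssim\|w\|^2\ \text{ for all }w.$$
The matrix $A$ is regular, and so is any deterministic matrix of norm $O(1)$. Let $\phi=(\phi_\ell(z_\ell))_\ell$, where each $\phi_\ell$ has supremum and Lipschitz constant $O(1)$. By Lemma 5.2, $\mathfrak D(\phi)$ and $\mathfrak D(S\phi)$ are regular.

Regularity is preserved by sums of at most $L^C$ terms, by products of boundedly many factors, and by inversion of matrices that always satisfy $X\succeq I$. This follows from
$$XY-X^eY^e=(X-X^e)Y+X^e(Y-Y^e),\qquad X^{-1}-(X^e)^{-1}=(X^e)^{-1}(X^e-X)X^{-1}.$$
In particular, $J$, $J^\top$ and $J^\top J$ are regular.

#### 5.3.2. A calculus for vectors of small energy

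Let $\mathbb E_e$ integrate the entry $e$. For random vectors that are functions of $A$, put
$$(v,w)=\mathbb E\langle v,w\rangle,\qquad[v]^2=(v,v),\qquad\mathcal E(v)=\sum_e[v-\mathbb E_ev]^2.$$
The Efron–Stein inequality, applied to each row, gives
$$\sum_k[v-\mathbb E_kv]^2\le2\mathcal E(v). \tag{5.10}$$

Fix a random trajectory $y=(y^1,\dots,y^t)$ with $\|y\|\le1$, and let $\mathfrak m=[y]^2+\mathcal E(y)$. Call $v$ *admissible* if $\|v\|\le n^C$ surely and $[v]^2+\mathcal E(v)\lesssim\mathfrak m+n^C\pi$. For real numbers, write
$$x\preccurlyeq x'\qquad\text{if}\qquad x\le x'+N^Cq^{-1/8}\mathfrak m+n^C\pi,$$
and write $x\approx x'$ if this holds in both directions. In all bilinear expressions below, $\Omega^c$ contributes at most $n^C\pi$.

If $X$ is regular and $v$ is admissible, then $Xv$ is admissible. Indeed, $\mathbb E_e$ is an orthogonal projection, so
$$[Xv-\mathbb E_e(Xv)]\le[Xv-X^e\mathbb E_ev]\le[(X-X^e)v]+[X^e(v-\mathbb E_ev)].$$

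Now define
$$(\mathcal Cv)_k=\sum_jA_{kj}\,\mathbb E_kv_j,\qquad m_r(v)=S(F_rv).$$
We have $[\mathcal Cv]^2=\sum_{k,j}S_{kj}\mathbb E(\mathbb E_kv_j)^2\le L[v]^2$. The $k$-th coordinate of $(1-\mathbb E_e)\mathcal Cv$ equals $A_{kj}\mathbb E_kv_j$ if $e=\{k,j\}$, and equals $(\mathcal C(1-\mathbb E_e)v)_k$ if $k\notin e$. Thus $\mathcal E(\mathcal Cv)\le L([v]^2+\mathcal E(v))$, and $\mathcal C$ also preserves admissibility.

Every admissible vector used below is obtained from $y$ by a bounded number of these operations. The constants therefore remain universal.

**Lemma 5.3.** Let $v,w,h_0,h_0'$ be admissible, and put $h=Sh_0$ and $h'=Sh_0'$. Let $\phi=(\phi_k(z_k))_k$, where each $\phi_k$ has supremum and Lipschitz constant $O(1)$.

1. $(w,Av)\approx(w,\mathcal Cv)+(\mathcal Cw,v)$.
2. If the $\phi_k$ also have second derivatives $O(1)$, then
$$\big(\mathcal Cv,\phi\,(h+\mathcal Cw)\big)\approx\sum_{r=1}^{t-1}\big(m_{r-1}(v),(\partial_r\phi)(h+\mathcal Cw)\big)+\big(v,(S\phi)w\big).$$
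3. $(h,\phi h')\approx(h,\bar\phi h')$, where $\bar\phi_k=\mathbb E\phi_k(Z_k)$.

*Proof.* (1) Both $\mathbb E_jw_k$ and $\mathbb E_kv_j$ are independent of $A_{kj}$. So the difference of the two sides equals
$$\sum_{k,j}\mathbb E\big[A_{kj}(w_k-\mathbb E_jw_k)(v_j-\mathbb E_kv_j)\big].$$
By Cauchy–Schwarz and (5.10), its absolute value is at most $2(L/q)\sqrt{\mathcal E(w)\mathcal E(v)}$.

(2) Put $\|v\|_{(k)}^2=\sum_jS_{kj}v_j^2$. Then $\sum_k\mathbb E\|v\|_{(k)}^2\le L[v]^2$. By (5.10),
$$\sum_k\mathbb E\|v-\mathbb E_kv\|_{(k)}^2\lesssim q^{-2}\mathcal E(v),\qquad\sum_k\mathbb E(h_k-\mathbb E_kh_k)^2\lesssim q^{-2}\mathcal E(h_0). \tag{5.11}$$
Write both sides as sums over $k$. The last term becomes $\sum_k\mathbb E[\phi_k(z_k)\sum_jS_{kj}v_jw_j]$.

In the $k$-th summand, replace $z_k$ by $\zeta_k$ inside $\phi_k$ and $\partial_r\phi_k$. Replace $v,w,h_k$ by $\bar v=\mathbb E_kv$, $\bar w=\mathbb E_kw$ and $\bar h_k=\mathbb E_kh_k$. In $m_{r-1}(v)_k$, replace $f_j^r(z_j)$ by $f^r_j(z^\circ_j)$. By (G2), (5.11) and $S_{kk}\lesssim q^{-2}$, the total change is $\approx0$.

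Put $G=\phi_k(\zeta_k)\big(\bar h_k+\sum_iA_{ki}\bar w_i\big)$. After the replacements, the $k$-th summands on the two sides are
$$\mathbb E\sum_j\bar v_j\,\mathbb E_k[A_{kj}G]\qquad\text{and}\qquad\mathbb E\sum_j\bar v_jS_{kj}\,\mathbb E_k\Big[\frac{\partial G}{\partial A_{kj}}\Big].$$
Taylor expansion in $A_{kj}$ gives
$$\Big|\mathbb E_k[A_{kj}G]-S_{kj}\mathbb E_k\frac{\partial G}{\partial A_{kj}}\Big|\lesssim\frac{S_{kj}}q\,\mathbb E_k\sup_{|A_{kj}|\le L/q}\Big|\frac{\partial^2G}{\partial A_{kj}^2}\Big|\lesssim\frac{S_{kj}}q\big(|\bar h_k|+\|\bar w\|_{(k)}+|\bar w_j|\big).$$
So the two summands differ by $O\big(q^{-1}\mathbb E\big[\|\bar v\|_{(k)}(|\bar h_k|+\|\bar w\|_{(k)})\big]\big)$. The sum of these errors over $k$ is $\approx0$.

(3) Make the same replacements and apply $\mathbb E_k$. On $\Omega$, Lemma A.2 and (G2) give $\mathbb E_k\phi_k(\zeta_k)=\bar\phi_k+O(q^{-1/4})$. Then restore $h$ and $h'$ using (5.11). ∎

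#### 5.3.3. The energy estimate

**Lemma 5.4.** For a universal $C_2$, we have $[y]^2\preccurlyeq L^{C_2}[Jy]^2$.

*Proof.* In this proof, $N$ enters only through the errors hidden in $\preccurlyeq$ and $\approx$.

**(Step 1).** We factor $J$. Put
$$u=Jy,\qquad g^0=0,\qquad g^s=F'_sy^s,\qquad x^s=y^s-\mathcal Cg^{s-1}.$$
By (4.3), $x^1=u^1$, and for $1\le s<t$,
$$u^{s+1}=y^{s+1}-Ag^s+b_sg^{s-1}+F_{s-1}\,S(F_s''y^s).$$
Define
$$\mathcal W_sw=F_s'\,\mathcal Cw-F_s''\,m_{s-1}(w).$$
For admissible $w$, Lemma 5.3(1) gives
$$(w,u^{s+1})\approx(w,x^{s+1})-(\mathcal W_sw,y^s)+(w,b_sg^{s-1}).$$
Lemma 5.3(2) with $\phi=F_s'$ gives $(\mathcal W_sw,\mathcal Cg^{s-1})\approx(w,b_sg^{s-1})$. The Onsager term therefore cancels, and
$$(w,x^{s+1})\approx(w,u^{s+1})+(\mathcal W_sw,x^s). \tag{5.12}$$
We will bound $x$ in terms of $u$ using (5.12), and then $y$ in terms of $x$.

**(Step 2).** We construct a Lyapunov function for $\mathcal W_s$. Expand the square, and apply Lemma 5.3(2) with $\phi=p_s(F_s')^2$. By (G3),
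$$\begin{aligned}(\mathcal W_sw,p_s\mathcal W_sw)&\preccurlyeq(w,(p_{s+1}-1)w)+L^C[m_{s-1}(w)][w]\\&\le(w,p_{s+1}w)-\tfrac12[w]^2+L^{C_3}[m_{s-1}(w)]^2.\end{aligned} \tag{5.13}$$

To absorb the last term, set $\beta_1=0$ and $\beta_{s+1}=d_s(S\beta_s)+L^{C_3}p_s$. Since $\Gamma_T\le L$, we have $0\le\beta_s\le L^C$. For $0\le r\le s-2$, put
$$\gamma=\beta_s/p_{r+1},\qquad\mu=m_r(\mathcal W_sw),\qquad h=S(\gamma\mu).$$
Then
$$(\mu,\gamma\mu)=(\mathcal Cw,F_rF_s'h)-(m_{s-1}(w),F_rF_s''h).$$
Apply Lemma 5.3(2) to the first term. The derivative in $z^s$ cancels the second term. For $r=0$ nothing is left, so $(\mu,\gamma\mu)\approx0$.

For $r\ge1$, Lemma 5.3(3) and Cauchy–Schwarz give
$$(\mu,\gamma\mu)\approx(m_{r-1}(w),F_r'F_s'h)\preccurlyeq(\gamma|\mu|,\xi),\qquad\xi\equiv S\big(\sqrt{d_rd_s}\,|m_{r-1}(w)|\big).$$
Hence $(\mu,\gamma\mu)\preccurlyeq(\xi,\gamma\xi)$. Coordinatewise,
$$\xi^2\le S(d_rp_r)\cdot S\big(d_s\,m_{r-1}(w)^2/p_r\big)\qquad\text{and}\qquad S(d_rp_r)\le p_{r+1}.$$
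By the symmetry of $S$,
$$(\mu,\gamma\mu)\preccurlyeq\Big(m_{r-1}(w),\frac{\beta_{s+1}}{p_r}\,m_{r-1}(w)\Big). \tag{5.14}$$

For $1\le s\le t$, define
$$Q_s=\mathfrak D(p_s)+\sum_{r=0}^{s-2}\mathfrak D(F_r)\,S\,\mathfrak D(\beta_s/p_{r+1})\,S\,\mathfrak D(F_r).$$
These matrices are regular and always satisfy $I\preceq Q_s\preceq L^CI$. Add (5.13) to the sum of (5.14) over $r$, and use $\beta_{s+1}/p_s\ge L^{C_3}$. We obtain
$$(\mathcal W_sw,Q_s\mathcal W_sw)\preccurlyeq(w,Q_{s+1}w)-\tfrac12[w]^2. \tag{5.15}$$

**(Step 3).** We bound $x$. Let $a_s=(x^s,Q_s^{-1}x^s)$, and take the admissible vector $w=Q_{s+1}^{-1}x^{s+1}$ in (5.12). By (5.15),
$$\begin{aligned}a_{s+1}&\preccurlyeq[w][u^{s+1}]+\tfrac12a_s+\tfrac12(\mathcal W_sw,Q_s\mathcal W_sw)\\&\preccurlyeq[w][u^{s+1}]+\tfrac12a_s+\tfrac12a_{s+1}-\tfrac14[w]^2.\end{aligned}$$
Thus $a_{s+1}\preccurlyeq a_s+2[u^{s+1}]^2$, and $a_1\le[u^1]^2$. The coefficient of $a_s$ is one, so the errors only add up. Hence
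$$[x]^2\le L^C\sum_sa_s\preccurlyeq L^C[u]^2. \tag{5.16}$$

**(Step 4).** We bound $y$. Let $\alpha^s=m_{s-1}(g^{s-1})$, so that $\alpha^1=0$. Since $g^s=F_s'x^s+F_s'\,\mathcal Cg^{s-1}$,
$$\alpha^{s+1}=S(\chi_s\alpha^s)+S(F_sF_s'x^s)+\rho^s,\qquad\rho^s\equiv S\big(F_sF_s'\,\mathcal Cg^{s-1}-\chi_s\alpha^s\big).$$
The vector $\rho^s$ is admissible. With $h=S\rho^s$, parts (2) and (3) of Lemma 5.3 give
$$[\rho^s]^2=(\mathcal Cg^{s-1},F_sF_s'h)-(\alpha^s,\chi_sh)\approx(\alpha^s,(F_sF_s')'h)-(\alpha^s,\chi_sh)\approx0.$$
The operator norm of a matrix is at most the largest of its absolute row and column sums. So the definition of $\Gamma_T$ gives $[\alpha^s]^2\preccurlyeq L^C[x]^2$.

Next expand $(g^s,\bar p_sg^s)$, and apply Lemma 5.3(2) with $\phi=\bar p_s(F_s')^2$. By (G3),
$$\begin{aligned}(g^s,\bar p_sg^s)&\preccurlyeq(g^{s-1},(\bar p_{s-1}-1)g^{s-1})+L^C\big([\alpha^s]+[x^s]\big)[g^{s-1}]+L^C[x^s]^2\\&\le(g^{s-1},\bar p_{s-1}g^{s-1})+L^C\big([\alpha^s]^2+[x^s]^2\big).\end{aligned}$$
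Summing over $s$ gives $[g^s]^2\preccurlyeq L^C[x]^2$. Since $y^s=x^s+\mathcal Cg^{s-1}$, the lemma follows from (5.16). ∎

#### 5.3.4. The least singular value

Let $H=J^\top J$, $\kappa=4L^{C_2+1}$ and $Y=e^{-\kappa H}$. For $\lambda,\lambda'\ge0$,
$$|e^{-\kappa\lambda}-e^{-\kappa\lambda'}|\le\kappa|\lambda-\lambda'|\,(e^{-\kappa\lambda}+e^{-\kappa\lambda'}).$$
Expanding in eigenbases of $H$ and $H^e$ therefore gives
$$\begin{aligned}\|Y-Y^e\|_F&\le\kappa\|(H-H^e)Y\|_F+\kappa\|(H-H^e)Y^e\|_F\\&\le2\kappa\|(H-H^e)Y\|_F+\kappa\|H-H^e\|\,\|Y-Y^e\|_F.\end{aligned}$$
Since $H$ is regular, on $\Omega$ the last term can be absorbed into the left side, and $\sum_e\|Y-Y^e\|_F^2\lesssim\|Y\|_F^2$.

The columns $y$ of $Y$ have norm at most one, and $\mathcal E(y)\le\sum_e[y-y^e]^2$. Thus
$$\sum_y\mathcal E(y)\lesssim\mathbb E\|Y\|_F^2+n^C\pi.$$
Sum Lemma 5.4 over the $nt$ columns. Since $N^Cq^{-1/8}\le1/2$,
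$$\tfrac12\,\mathbb E\operatorname{tr}e^{-2\kappa H}\le L^{C_2}\,\mathbb E\operatorname{tr}(He^{-2\kappa H})+n^C\pi.$$

For $\lambda\ge0$ we have $L^{C_2}\lambda e^{-2\kappa\lambda}\le\frac14e^{-2\kappa\lambda}+e^{-L}$, as one sees by separating the cases $\lambda\le L^{-C_2}/4$ and $\lambda>L^{-C_2}/4$. It follows that $\mathbb E\operatorname{tr}e^{-2\kappa H}\le n^C(\pi+e^{-L})$.

If $\|J^{-1}\|^2\ge\kappa$, the trace is at least $e^{-2}$. Markov's inequality proves Proposition 4.3. ∎

## 6. Proofs of remaining results in Section 2

### 6.1. Proof of Proposition 2.3

We have $|F_{s,k}(x)|\le\Lambda(1+|x|)$ and $d_{s,k}\le\Lambda^2$. Let $\sigma^2=\Sigma_k^{s,s}$.

- If $\sigma\le1$, then $|\chi_{s,k}|\le\Lambda^2+\Lambda\,\mathbb E|F_{s,k}(Z_k^s)|\le3\Lambda^2$.
- If $\sigma>1$, Gaussian integration by parts gives $|\chi_{s,k}|=\sigma^{-2}\big|\mathbb E[Z_k^s(F_{s,k}F_{s,k}')(Z_k^s)]\big|\le2\Lambda^2$.

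The quantity $1+\max_k\mathbb E(Z_k^s)^2$ grows by a factor of at most $1+2K\Lambda^2$ per step. These bounds give (1).

Under the hypothesis of (2), each $S\mathfrak D(g_s)$ has absolute row sums at most one. So each product in Definition 2.1, and its transpose, has absolute row sums at most $3\Lambda^2$. ∎

### 6.2. Proof of Theorem 2.4

We first record a variant of Proposition 4.1. Suppose the $B_k$ are deterministic, subdiagonal and $O(1)$. Define the leave-one-out system by replacing $A$ with $A_{[-k]}$ and $B_k$ with $0$.

The last term of (4.3) is then absent, and Section 5.1 uses only two derivatives of $F$. That section never uses $\Gamma_T$. The definition of $B_k$ gives a cancellation only in (5.4), where an error $O(1/q)$ is allowed. So Proposition 4.1 holds in this setting once we add to $\mathcal A_t$ the condition
$$\max_k\Big\|B_k-\sum_\ell S_{k\ell}D_\ell\Big\|\le N/q. \tag{6.1}$$

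Put $T=t+1$, $q=\sqrt n$ and $M=(K\Lambda)^{CT}\nu(1+\|z^0\|_\infty)\log n$. The event $\mathcal G=\{\|A\|\le CK\}$ has probability at least $1-Ce^{-n}$ [BHX25, Lemma A.1]. For $A,A'\in\mathcal G$ and $s\le T$, the AMP recursion and its linearization give
$$\|z^s\|\vee\|z^s_{[-k]}\|\le M\sqrt n,\qquad\|z^s(A)-z^s(A')\|\le M\sqrt n\,\|A-A'\|,\qquad\|R\|\le M. \tag{6.2}$$
The row sums in (4.4) are at most $(K\Lambda)^{2T}$.

If $T>\log n$, then $n\le(K\Lambda)^T$, and the theorem follows from the first bound in (6.2). So let $T\le\log n$. By [BHX25, Proposition 4.2], for each $k,s$ and $x\ge1$,
$$\mathbb P\Big(\|z^s\|_\infty\vee\|z^s-z^s_{[-k]}\|\ge(K\Lambda)^{Cs}x(1+\|z^0\|_\infty)\Big)\le Csn\,e^{-(x^2\wedge n)/C}.$$
Hence, with probability at least $1-c_1n^{-\nu}$, all coordinates of all these iterates are at most $M$ in absolute value. A conditional Gaussian tail bound then gives $\max_k|\langle A_k,F_t(z^t_{[-k]})\rangle|\le M^3$. This proves the theorem unless $\sqrt n$ exceeds a large universal power of $M$, which we now assume.

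The function $A\mapsto(SF_s'(z^s))_k$ is bounded by $K^2\Lambda$. By (6.2), it is $K^2\Lambda M$-Lipschitz on $\mathcal G$. Extend it from $\mathcal G$ with the same two bounds, and apply Gaussian concentration. Its mean is $b_{s,k}$, so with probability at least $1-c_1n^{-\nu}$,
$$\max_{s<T}\|b_s-SF'_s(z^s)\|_\infty\le M^3/\sqrt n.$$

Now truncate $A$, and clip $F$ at level $M$, as in Section 4.1, keeping the vectors $b_s$ fixed. With probability at least $1-c_1n^{-\nu}$, no iterate changes, and both $\mathcal A_T$ and (6.1) hold with $L=N=M^C$. The variant of Proposition 4.1 gives $\max_k|z_k-\zeta_k|\le M^C/\sqrt n$.

Finally, replacing $B_k$ by $0$ changes only the $k$-th coordinate of $z_{[-k]}$. This changes $\zeta_k$ by $O(|A_{kk}|)=O(1/q)$. ∎

## Appendix A. Auxiliary results

Both lemmas are standard. They are stated under (4.1).

**Lemma A.1.** We have $\mathbb P(\|A\|>3L)\le2ne^{-L}$. Moreover, for a fixed vector $v$ and matrix $P$, the vector $a=A_k-A_{kk}e_k$ satisfies, with probability at least $1-Ce^{-L}$,
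$$|\langle a,v\rangle|\le L^C\|v\|/q,\qquad|a^\top Pa-\mathbb E\,a^\top Pa|\le L^C\|P\|/q.$$

*Proof.* The matrix Bernstein inequality [Tro12], with variance at most $L$ and summands of norm at most one, gives $\mathbb P(\|A\|>x)\le2n\exp(-x^2/(2L+2x/3))$. The bound on $\langle a,v\rangle$ is Hoeffding's inequality.

For the quadratic form, symmetrize $P$ and split it into positive and negative parts, so that we may assume $P\succeq0$. Talagrand's inequality [BLM13] states that a convex $1$-Lipschitz function of independent variables in $[0,1]$ deviates from its median by more than $x$ with probability at most $4e^{-x^2/4}$. Applied to $\|P^{1/2}a\|$, it gives
$$\big|\|P^{1/2}a\|-(\mathbb E\,a^\top Pa)^{1/2}\big|\le CL^{3/2}\|P\|^{1/2}/q$$
with probability at least $1-4e^{-L}$. Since $\mathbb E\,a^\top Pa\le L\|P\|$, the claim follows. ∎

**Lemma A.2.** Let $\phi:\mathbb R^t\to\mathbb R$, and let $P_\phi(V)=\mathbb E\phi(\mathcal N(0,V))$. If the second derivatives of $\phi$ are continuous and bounded by $\mu_2$, then for covariance matrices $V,V'$,
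$$P_\phi(V')-P_\phi(V)=\frac12\sum_{r,s}(V'-V)^{r,s}\int_0^1P_{\partial_r\partial_s\phi}\big(V+u(V'-V)\big)\,du=O(\mu_2\|V'-V\|). \tag{A.1}$$
If the third derivatives are bounded by $\mu_3$, then $\mathbb E_k\phi(\zeta_k)=P_\phi(\hat\Sigma_k)+O(\mu_3/q)$.

Any $O(1)$-Lipschitz function is uniformly within $O(q^{-1/4})$ of a function with $\mu_2\lesssim q^{1/4}$ and $\mu_3\lesssim q^{1/2}$.

*Proof.* Formula (A.1) is Gaussian interpolation. For the second claim, replace the entries $A_{kj}$ one at a time by Gaussians of the same variance. The total error is $O\big(\mu_3\sum_j(\mathbb E|A_{kj}|^3+S_{kj}^{3/2})\big)=O(\mu_3/q)$. For the last claim, convolve with a Gaussian kernel of width $q^{-1/4}$. ∎
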